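\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\A}{\mathcal A}
\newcommand{\Ss}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\Asc}{A_\infty^{\mathrm{sc}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Multiplier weak-type inequalities]
{A short proof of the multiplier weak-type inequalities for matrix weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
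We give a short proof of the weighted weak-type inequalities of
Cruz-Uribe and Sweeting for singular integrals, maximal operators and
their fractional counterparts. It covers scalar and matrix weights at
once and gives the same dependence on the weight. We integrate the
operator over its level set $E$ and apply the weak $(1,1)$ maximal
inequality to the single function $|f|^p+\chi_E$. After the usual
sparse domination, no Calder\'on--Zygmund decomposition, exceptional
set or strong-type estimate is needed. In the fractional case sparse
domination is not needed either.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns weak-type inequalities in which the weight
multiplies the operator instead of changing the measure. We begin with
the background; the notation is defined in Section~\ref{sec:prelim}.

If an operator $T$ is bounded on $L^p(w)$, then
$f\mapsto w^{1/p}T(w^{-1/p}f)$ is bounded on $L^p$, and in particular
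\begin{equation}\label{eq:mult}
 |\{x\in\rn: |w(x)^{1/p}T(w^{-1/p}f)(x)|>\lambda\}|
 \le C\lambda^{-p}\|f\|_{L^p}^p .
\end{equation}
Estimates of this form are called multiplier weak-type inequalities.
Muckenhoupt and Wheeden~\cite{MW} established them on the line for the
maximal operator and the Hilbert transform, with $w\in A_p$ and the
endpoint $p=1$ included. Cruz-Uribe, Martell and P\'erez~\cite{CMP}
treated all dimensions and all Calder\'on--Zygmund operators. Unlike
the usual weak-type inequality, \eqref{eq:mult} still makes sense for a
matrix weight. Cruz-Uribe, Isralowitz, Moen, Pott and
Rivera-R\'ios~\cite{CIMPR} proved a quantitative matrix version for
$p=1$. The case $p>1$ is the main theorem of Cruz-Uribe and
Sweeting~\cite[Theorems~1.5 and~1.6]{CS}.

\begin{theorem}\label{thm:sio}
Let $1<p<\infty$, let $W\in\A_p$, and let $T$ be a
Calder\'on--Zygmund operator. For all $f\in L^p(\rn,\R^d)$ and
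$\lambda>0$,
\[
 |\{x\in\rn: |W^{1/p}(x)T(W^{-1/p}f)(x)|>\lambda\}|
 \le C\,[W]_{\A_p}[W]_{\Asc}^p\,\frac{\|f\|_{L^p}^p}{\lambda^p},
\]
where $C=C(n,d,p,T)$. The level sets of the Christ--Goldberg maximal
function $M_Wf$ obey the same bound, with $C=C(n,d,p)$.
\end{theorem}

They also obtained a fractional version
\cite[Theorems~1.8 and~1.9]{CS}.

\begin{theorem}\label{thm:frac}
Let $0<\alpha<n$, $1\le p<n/\alpha$ and
$\frac1q=\frac1p-\frac\alpha n$, and let $W\in\A_{p,q}$. For all
$f\in L^p(\rn,\R^d)$ and $\lambda>0$,
\[
 |\{x\in\rn: |W(x)I_\alpha(W^{-1}f)(x)|>\lambda\}|
 \le C\,[W]_{\A_{p,q}}[W^q]_{\Asc}^q\,\frac{\|f\|_{L^p}^q}{\lambda^q},
\]
where $C=C(n,d,p,\alpha)$. The level sets of $M_{W,\alpha}f$ obey the
same bound.
\end{theorem}

\begin{remark}
The scalar theorems of \cite{CS} are the case $d=1$. The constants in
\cite{CS} also depend on $d$, through the reducing matrices, although
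the notation there does not show it.
\end{remark}

Parts of Theorem~\ref{thm:sio} have since been improved. Lerner, Li,
Ombrosi and Rivera-R\'ios~\cite{LLOR} lowered the power of
$[W]_{\Asc}$ from $p$ to $1$ for $M_W$. For singular integrals with
scalar weights, Bu, Yang and Yuan~\cite{BYY} lowered it to
$\max(1,p-1)$ by a considerably longer argument. Nieraeth, Stockdale
and Sweeting~\cite{NSS} extended the scalar theorem to multilinear
operators. We do not reprove these results. For singular integrals with
matrix weights, on the other hand, the resulting norm bound
$[W]_{\A_p}^{1+1/p}$ is sharp when $1<p\le2$ \cite{BYY}, and the only
earlier proof of Theorem~\ref{thm:sio} that we know is the original
one.

\medskip

Our purpose is to give a simpler proof of both theorems. We keep the
first step of \cite{CIMPR,CS}: sparse domination, reducing matrices and
the sharp reverse H\"older inequality lead to the unweighted sum
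\begin{equation}\label{eq:introsum}
 \sum_{Q\in\Ss}|Q|\,\avg{f}_{p,Q}\,\avg{\chi_E}_Q^{\frac1{p'}+\eps},
 \qquad \eps\approx[W]_{\Asc}^{-1}.
\end{equation}
The problem is to estimate this sum with a loss of only $\eps^{-1}$.
In \cite{CS} one removes an exceptional set from $E$, forms the
Calder\'on--Zygmund decomposition of $|f|^p$, cancels the bad part using
the dyadic structure, and estimates the good part with a specially
chosen exponent $r$ and the growth of $\|M\|_{L^r\to L^r}$ as $r\to1$.
The argument for $M_W$ in \cite{LLOR} likewise combines a strong-type
bound with a Calder\'on--Zygmund decomposition.

All of these steps can be dropped. Both averages in \eqref{eq:introsum}
are controlled by the average of $g=|f|^p+\chi_E$, so the weak $(1,1)$
inequality for $Mg$ bounds the sum directly. The constant is comparable
to
\[
 \int_0^1t^{\eps-1}\,dt+\int_1^\infty t^{-1-1/p'}\,dt=\frac1\eps+p'.
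\]
This is Lemma~\ref{lem:sum}. It uses nothing about the cubes except a
packing condition, and in the fractional case the triples of
\emph{all} dyadic cubes satisfy that condition. Hence
Theorem~\ref{thm:frac} follows without the two further tools used for
it in \cite{CS}, namely matrix weighted sparse bounds for $I_\alpha$ and
$M_{W,\alpha}$, and a quantitative norm estimate for the fractional
maximal operator.

\begin{remark}
Sorting sparse cubes by the size of an average is a familiar device;
see Domingo-Salazar, Lacey and Rey~\cite{DLR} and Nieraeth and
Stockdale~\cite{NS}. Its layer-cake form, applied to averages of
$\chi_E$, occurs in the proof of \cite[Theorem~3.1]{NSS} and as one
step in \cite[Section~2]{BYY}. Our contribution is the observation that
this device, applied to $|f|^p+\chi_E$, does all of the work.
\end{remark}

Section~\ref{sec:prelim} contains the definitions and an estimate on a
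single cube, which is the only place where the hypotheses on the weight
are used quantitatively. Theorem~\ref{thm:sio} is proved in
Section~\ref{sec:sio} and Theorem~\ref{thm:frac} in
Section~\ref{sec:frac}. The sparse bound, which \cite{CS} quotes from
the literature, is proved in Appendix~\ref{sec:app}. Thus we assume only
the classical unweighted weak $(1,1)$ inequalities, the scalar reverse
H\"older inequality and John's ellipsoid theorem.

\section{Preliminaries}\label{sec:prelim}

Cubes are half-open and have sides parallel to the axes. We write
$\ell(Q)$ for the side length of $Q$ and $3Q$ for its concentric triple.
The symbol $|\cdot|$ denotes the Euclidean norm of a vector and the
operator norm of a matrix. For a scalar, vector or matrix valued
function $h$, put
\[
 \avg{h}_{r,Q}=\Big(\frac1{|Q|}\int_Q|h|^r\,dx\Big)^{1/r},
 \qquad \avg{h}_Q=\avg{h}_{1,Q},
\]
with the essential supremum when $r=\infty$. Constants implied by
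$\lesssim$ and $\approx$ depend at most on $n,d,p,q$ and $T$.

\subsection*{Scalar operators}
The maximal operator and the fractional integral are
\[
 Mh(x)=\sup_{Q\ni x}\avg{h}_Q,\qquad
 I_\alpha h(x)=\int_\rn\frac{h(y)}{|x-y|^{n-\alpha}}\,dy .
\]
A Calder\'on--Zygmund operator is a bounded linear operator $T$ on $L^2$
such that $Th(x)=\int K(x,y)h(y)\,dy$ for compactly supported $h$ and
almost every $x$ outside the support. Here
$|K(x,y)|\lesssim|x-y|^{-n}$ and, for some $\delta>0$,
\[
 |K(x,y)-K(z,y)|+|K(y,x)-K(y,z)|
 \lesssim\frac{|x-z|^\delta}{|y-z|^{n+\delta}}
 \quad\text{if }|y-z|>2|x-z|.
\]
Its maximal truncation is
$T^*h(z)=\sup_{r>0}\big|\int_{|y-z|>r}K(z,y)h(y)\,dy\big|$.
Linear operators act on vector functions componentwise. The operators
$M$, $T$ and $T^*$ map $L^1$ to $L^{1,\infty}$; see
\cite[Chapters~2 and~5]{Duo}. For $M$ the inequality reads
\begin{equation}\label{eq:weak}
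 |\{Mh>t\}|\le 3^n\,t^{-1}\|h\|_{L^1}.
\end{equation}

\subsection*{Scalar weights}
The Fujii--Wilson characteristic of a weight $w$ is
\[
 [w]_{A_\infty}=\sup_Q\frac{\avg{M(w\chi_Q)}_Q}{\avg{w}_Q}\ge1.
\]
We use it only through the sharp reverse H\"older inequality of
Hyt\"onen and P\'erez~\cite{HP}, in the form given in
\cite[Theorem~2.3]{HPR}: for every cube $Q$,
\begin{equation}\label{eq:rh}
 \avg{w}_{\nu,Q}\le2\avg{w}_Q
 \qquad\text{if }\nu>1\text{ and }\nu'\ge2^{n+1}[w]_{A_\infty}.
\end{equation}

\subsection*{Matrix weights and operators}
A matrix weight is a measurable function $U$ on $\rn$ whose values are
symmetric positive definite $d\times d$ matrices. For
$1\le p\le q<\infty$, the class $\A_{p,q}$ is defined by the finiteness
of
\begin{align*}
 [U]_{\A_{p,q}}&=\sup_Q\frac1{|Q|}\int_Q
   \avg{U(x)U^{-1}(\cdot)}_{p',Q}^q\,dx \qquad(p>1),\\
 [U]_{\A_{1,q}}&=\sup_Q\,\esssup_{y\in Q}\,
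   \avg{U(\cdot)U^{-1}(y)}_{q,Q}^q .
\end{align*}
For such a weight $|U|\in L^q_{\rm loc}$ and
$|U^{-1}|\in L^{p'}_{\rm loc}$, because $|U(x)U^{-1}(y)|$ dominates both
$|U(x)|/|U(y)|$ and $|U^{-1}(y)|/|U^{-1}(x)|$. Throughout we write
\begin{equation}\label{eq:AB}
 A=[U]_{\A_{p,q}}^{1/q},\qquad
 B=\sup_{v\in\R^d\setminus\{0\}}\big[\,|Uv|^q\,\big]_{A_\infty},\qquad
 \eps=\frac1{2^{n+1}qB}.
\end{equation}
In Theorem~\ref{thm:sio} we take $U=W^{1/p}$ and $q=p$; then, by
definition, $[W]_{\A_p}=A^p$ and $[W]_{\Asc}=B$. In
Theorem~\ref{thm:frac} we take $U=W$; then $[W]_{\A_{p,q}}=A^q$ and
$[W^q]_{\Asc}=B$. We may assume $B<\infty$, since otherwise there is
nothing to prove. The maximal operators in the two theorems are
\begin{align*}
 M_Wf(x)&=\sup_{Q\ni x}\avg{W^{1/p}(x)W^{-1/p}f}_Q,\\
 M_{W,\alpha}f(x)&=\sup_{Q\ni x}|Q|^{\alpha/n}\avg{W(x)W^{-1}f}_Q .
\end{align*}

By John's theorem, every norm on $\R^d$ is within a factor $\sqrt d$ of
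$v\mapsto|Rv|$ for some symmetric positive definite matrix $R$; see
\cite[Proposition~1.2]{Gol}. Apply this to $v\mapsto\avg{Xv}_{r,Q}$,
where $1\le r<\infty$ and $X$ is a matrix weight with $|X|\in L^r(Q)$.
The resulting \emph{reducing matrix} $R$ satisfies
\begin{equation}\label{eq:john}
 \avg{XY}_{r,Q}\approx|RY|,\qquad \avg{YX}_{r,Q}\approx|YR|
\end{equation}
for every constant matrix $Y$. The first relation follows column by
column, and the second by transposition.

The next lemma is the standard use of these matrices; compare
\cite[Section~4]{CS} and \cite[Section~2]{LLOR}.

\begin{lemma}\label{lem:cube}
Let $U\in\A_{p,q}$. For each cube $Q$ there is an invertible matrix
$V_Q$ such that, for all $f\in L^p(\rn,\R^d)$ and all measurable sets
$E$,
\[
 \avg{UV_Q\chi_E}_Q\,\avg{V_Q^{-1}U^{-1}f}_Q
 \lesssim A\,\avg{f}_{p,Q}\,\avg{\chi_E}_Q^{\frac1{q'}+\eps}.
\]
\end{lemma}

\begin{proof}
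If $p>1$, let $V=V_Q$ be the reducing matrix for $X=U^{-1}$, $r=p'$, and
put $Y=U(x)$ and $Y=V^{-1}$ in the second relation of \eqref{eq:john}.
If $p=1$, let $V^{-1}$ be the reducing matrix for $X=U$, $r=q$, and put
$Y=V$ and $Y=U^{-1}(y)$ in the first. In either case we get
\[
 \avg{UV}_{q,Q}\,\avg{V^{-1}U^{-1}}_{p',Q}\lesssim A.
\]
Let $\nu'=2^{n+1}B$. Applying \eqref{eq:rh} to $|Uv|^q$ for each column
$v$ of $V$, we may replace the exponent $q$ in the first factor by
$q\nu$. H\"older's inequality now gives the lemma, since
$1-\frac1{q\nu}=\frac1{q'}+\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sio}}\label{sec:sio}

We treat the two operators together, letting $\T_UF(x)$ stand for either
\[
 |U(x)TF(x)|\qquad\text{or}\qquad \sup_{Q\ni x}\avg{U(x)F}_Q .
\]
Call a countable family $\Ss$ of cubes \emph{sparse} if there are
pairwise disjoint measurable sets $E_Q\subset Q$, $Q\in\Ss$, with
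$|Q|\le2\cdot3^n|E_Q|$. The cubes need not be dyadic. We start from the
following form of the sparse bounds in \cite{NPTV,CIMPR}. It involves no
condition on the weight and is proved in Appendix~\ref{sec:app}.

\begin{prop}\label{prop:sparse}
Let $U$ be a matrix weight, and let an invertible matrix $V_Q$ be given
for each cube $Q$. If $F\in L^1(\rn,\R^d)$ vanishes outside a cube
$Q_0$, then there is a sparse family $\Ss$ such that, for almost every
$x\in Q_0$,
\[
 \T_UF(x)\lesssim\sum_{Q\in\Ss}|U(x)V_Q|\,\avg{V_Q^{-1}F}_Q\,\chi_Q(x).
\]
\end{prop}

The main step is the next lemma. Theorem~\ref{thm:sio} needs only the
case $q=p$, in which $\gamma=1$.

\begin{lemma}\label{lem:sum}
Let $1\le p\le q<\infty$ with $q>1$, let $0<\eps\le1$, and put
$\gamma=\frac1p+\frac1{q'}$. Suppose that a countable family $\Ss$ of
cubes satisfies
\begin{equation}\label{eq:pack}
 \sum_{Q\in\Ss,\ Q\subset\Omega}|Q|^\gamma\le\Lambda|\Omega|^\gamma
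 \qquad\text{for every measurable set }\Omega .
\end{equation}
Then for every $f\in L^p$ and every set $E$ of finite measure,
\[
 \sum_{Q\in\Ss}|Q|^\gamma\,\avg{f}_{p,Q}\,
   \avg{\chi_E}_Q^{\frac1{q'}+\eps}
 \lesssim\frac\Lambda\eps\,\|f\|_{L^p}|E|^{1/q'} .
\]
\end{lemma}

\begin{proof}
By homogeneity in $f$ we may assume that $\|f\|_{L^p}^p=|E|>0$, so that
$\|f\|_{L^p}|E|^{1/q'}=|E|^\gamma$. Let
\[
 g=|f|^p+\chi_E,\qquad \phi(t)=t^{1/p}\min(1,t)^{\frac1{q'}+\eps}.
\]
Since $\avg{f}_{p,Q}\le\avg g_Q^{1/p}$ and
$\avg{\chi_E}_Q\le\min(1,\avg g_Q)$, each term of the sum is at most
$|Q|^\gamma\phi(\avg g_Q)$. A cube with $\avg g_Q>t$ lies in
$\{Mg>t\}$, and this set has measure $\lesssim|E|/t$ by \eqref{eq:weak}.
Hence, by \eqref{eq:pack},
\[
 \sum_{Q\in\Ss}|Q|^\gamma\phi(\avg g_Q)
 =\int_0^\infty\phi'(t)\sum_{Q\in\Ss,\ \avg g_Q>t}|Q|^\gamma\,dt
 \lesssim\Lambda|E|^\gamma\int_0^\infty\frac{\phi'(t)}{t^\gamma}\,dt .
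\]
The last integral equals
\[
 (\gamma+\eps)\int_0^1t^{\eps-1}\,dt
 +\frac1p\int_1^\infty t^{-1-1/q'}\,dt
 =\frac{\gamma+\eps}{\eps}+\frac{q'}p\lesssim\frac1\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sio}]
Let $U=W^{1/p}$ and $q=p$, and let $A,B,\eps$ be as in \eqref{eq:AB}.
Suppose first that $f\in L^p$ has compact support, so that
$F=U^{-1}f\in L^1$. Let $E$ be a bounded measurable subset of
$\{\T_UF>\lambda\}$. Apply Proposition~\ref{prop:sparse} with the
matrices of Lemma~\ref{lem:cube} and a cube $Q_0$ containing $E$ and the
support of $f$. Since the sets $E_Q$ are disjoint, $\Ss$ satisfies
\eqref{eq:pack} with $\gamma=1$ and $\Lambda=2\cdot3^n$. Lemmas
\ref{lem:cube} and~\ref{lem:sum} therefore give
\begin{align*}
 \lambda|E|\le\int_E\T_UF\,dx
 &\lesssim\sum_{Q\in\Ss}|Q|\,\avg{UV_Q\chi_E}_Q\,
    \avg{V_Q^{-1}U^{-1}f}_Q\\
 &\lesssim A\sum_{Q\in\Ss}|Q|\,\avg f_{p,Q}\,
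    \avg{\chi_E}_Q^{\frac1{p'}+\eps}
 \lesssim AB\,\|f\|_{L^p}|E|^{1/p'} .
\end{align*}
Thus $|E|\lesssim A^pB^p\lambda^{-p}\|f\|_{L^p}^p$, and taking the
supremum over $E$ gives the required bound.

The restriction on the support is removed as usual. For $M_W$ we use
monotone convergence. The linear map $f\mapsto UT(U^{-1}f)$ is defined
on all of $L^p$ by continuous extension from the compactly supported
functions, and the bound passes to the limit.
\end{proof}

\begin{remark}
An exceptional set is needed only when $p=q=1$, which is the case treated
in \cite{CIMPR}. There, normalize $\|f\|_{L^1}=|E|$ and integrate over
$E'=E\setminus\{Mf>2\cdot3^n\}$, which has measure at least $|E|/2$.
Only cubes that meet $E'$ contribute, and on them
$\avg f_Q\le2\cdot3^n$. So $\phi$ can be replaced by a constant multiple
of $\min(1,t)^{1+\eps}$. The integral over $(1,\infty)$ then disappears,
and we obtain Theorem~\ref{thm:sio} for $p=1$ as well.
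\end{remark}

\section{Proof of Theorem~\ref{thm:frac}}\label{sec:frac}

Let $U=W$, let $A,B,\eps$ be as in \eqref{eq:AB}, and let $V_Q$ be as in
Lemma~\ref{lem:cube}. Now $\gamma=\frac1p+\frac1{q'}=1+\frac\alpha n$,
and $q>1$ even if $p=1$. Both $|W(x)I_\alpha(W^{-1}f)(x)|$ and
$M_{W,\alpha}f(x)$ are at most a constant times
\[
 H(x)=\int_\rn\frac{|U(x)U^{-1}(y)f(y)|}{|x-y|^{n-\alpha}}\,dy,
\]
so it is enough to estimate the level sets of $H$.

We discretize the kernel in the manner of Sawyer and Wheeden~\cite{SW}.
Let $\Ss$ consist of the triples of all standard dyadic cubes. If
$x\ne y$, the dyadic cube $P\ni x$ with $|x-y|\le\ell(P)<2|x-y|$
satisfies $y\in3P$. Therefore
\begin{equation}\label{eq:kernel}
 |x-y|^{\alpha-n}\lesssim\sum_{Q\in\Ss}|Q|^{\gamma-2}\chi_Q(x)\chi_Q(y).
\end{equation}
The cubes of $\Ss$ with a given side length $3\cdot2^k$ have overlap
$3^n$. Summing a geometric series, we see that $\Ss$ satisfies
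\eqref{eq:pack}:
\[
 \sum_{Q\in\Ss,\ Q\subset\Omega}|Q|^\gamma
 \le3^n|\Omega|\sum_{k:\ 3\cdot2^k\le|\Omega|^{1/n}}(3\cdot2^k)^\alpha
 \lesssim|\Omega|^\gamma .
\]

Let $E\subset\{H>\lambda\}$ have finite measure. Insert
\eqref{eq:kernel} into the definition of $H$, and in the term indexed by
$Q$ bound the numerator by $|U(x)V_Q|\,|V_Q^{-1}U^{-1}(y)f(y)|$. By
Lemmas~\ref{lem:cube} and~\ref{lem:sum},
\[
 \lambda|E|\le\int_EH\,dx
 \lesssim\sum_{Q\in\Ss}|Q|^\gamma\avg{UV_Q\chi_E}_Q\,
   \avg{V_Q^{-1}U^{-1}f}_Q
 \lesssim AB\,\|f\|_{L^p}|E|^{1/q'} .
\]
Hence $|\{H>\lambda\}|\lesssim A^qB^q\lambda^{-q}\|f\|_{L^p}^q$. This
proves the theorem, and shows also that the integral defining
$I_\alpha(W^{-1}f)$ converges absolutely almost everywhere. \qed

\appendix

\section{Proof of Proposition~\ref{prop:sparse}}\label{sec:app}

We claim no novelty for this argument. It is the stopping time of
Lacey~\cite{Lac} and Lerner~\cite{Ler}, with a change of coordinates on
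each cube as in \cite{NPTV,IPR,LLOR}.

For $G\in L^1(\rn,\R^d)$ with compact support, put $NG=|TG|+T^*G+MG$ in
the singular integral case and $NG=MG$ in the maximal case. Then $N$ is
of weak type $(1,1)$ and $\T_IG\le NG$, where $I$ is the identity
matrix. We first check that for every cube $P$ and every $z\in3P$,
\begin{equation}\label{eq:tail}
 \T_I(G\chi_{\rn\setminus3P})(x)\lesssim NG(z)
 \qquad\text{for almost every }x\in P .
\end{equation}
In the maximal case, a cube that contains $x$ and is not contained in
$3P$ has side length at least $\ell(P)$, so its fivefold dilate contains
$z$. This gives \eqref{eq:tail}. In the singular integral case, let $D$
be the closed ball with center $z$ and radius $5\sqrt n\,\ell(P)$. It
contains $3P$, and $T(G\chi_{\rn\setminus3P})(x)$ equals
\[
 \int_{D^c}K(z,y)G(y)\,dy
 +\int_{D^c}\big(K(x,y)-K(z,y)\big)G(y)\,dy
 +\int_{D\setminus3P}K(x,y)G(y)\,dy .
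\]
The first term has norm at most $T^*G(z)$. The second is
$\lesssim MG(z)$ by the smoothness of $K$, since
$|x-z|\le2\sqrt n\,\ell(P)$. The third is $\lesssim MG(z)$ because
$|K(x,y)|\lesssim\ell(P)^{-n}$ for $y\notin3P$.

Now fix a cube $Q$, and let $G=V_{3Q}^{-1}F\chi_{3Q}$ and
$a_Q=\avg G_{3Q}$. For a large constant $C_0=C_0(n,d,T)$, the set
$\{NG>C_0a_Q\}$ has measure at most $|Q|/4$. It therefore lies in an
open set $O_Q$ with $|O_Q|\le|Q|/2$. Let $\{P_j\}$ be the maximal dyadic
subcubes of $Q$ contained in $O_Q$. They partition $Q\cap O_Q$, and none
of them is $Q$.

On $Q\setminus O_Q$ we have $\T_IG\le C_0a_Q$. The dyadic parent of
$P_j$ lies in $3P_j$ and contains a point $z\notin O_Q$, so
\eqref{eq:tail} gives $\T_I(G\chi_{\rn\setminus3P_j})\lesssim a_Q$
almost everywhere on $P_j$. The operator $\T_U$ is subadditive, and
$\T_U(Vh)\le|UV|\,\T_Ih$ for every constant matrix $V$. Since
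\[
 F\chi_{3Q}=V_{3Q}G=V_{3Q}G\chi_{\rn\setminus3P_j}+F\chi_{3P_j},
\]
it follows that, almost everywhere,
\[
 \T_U(F\chi_{3Q})\,\chi_Q
 \le C\,|UV_{3Q}|\,a_Q\,\chi_Q+\sum_j\T_U(F\chi_{3P_j})\,\chi_{P_j}.
\]

Start with $Q=Q_0$, for which $F\chi_{3Q}=F$, and iterate. After $k$
steps the remainder vanishes outside a set of measure at most
$2^{-k}|Q_0|$. Hence $\T_UF\le C\sum_Q|UV_{3Q}|\,a_Q\,\chi_Q$ almost
everywhere on $Q_0$, where $Q$ runs over $Q_0$ and all the selected
cubes. The sets $Q\setminus O_Q$ are pairwise disjoint and have measure
at least $|Q|/2$. So the cubes $3Q$ form the required sparse family.
\qed

\end{document}
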